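# A converse to Herbrand's unit theorem for arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any finite group and $p$ an odd prime. We determine the $\mathbb Z_p[G]$-lattices that occur, up to free summands, as $p$-adic unit lattices of Galois extensions of number fields with group $G$. Herbrand's condition on the character is the only obstruction. This was previously known for $p$-groups, by Kataoka and Ozaki. We also prove a base change version for every prime, including $2$, and deduce that every $\mathbb Z[G]$-lattice is a direct summand of a unit lattice.

## 1. Introduction

Fix a finite group $G$ and a prime $p$, and put $\Lambda=\mathbb Z_p[G]$. A *lattice* is a finitely generated $\mathbb Z_p$-free $\Lambda$-module. A *$G$-extension* is a Galois extension $K/k$ of number fields with an identification $\mathrm{Gal}(K/k)=G$. A *base change* of it is a $G$-extension $Kk'/k'$, where $k'/k$ is finite and linearly disjoint from $K$. "Unramified" includes the infinite places.

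Let $E_K=\mathbb Z_p\otimes\mathcal O_K^\times$, let $\mu_K$ be its torsion submodule, and let $S_K$ be the set of infinite places of $K$. Herbrand's unit theorem says that

$$\mathbb Q_p\otimes(E_K\oplus\mathbb Z_p)\cong\mathbb Q_p[S_K]=\bigoplus_{v\mid\infty}\mathbb Q_p[G/D_v],$$

where the decomposition groups $D_v$ have order at most $2$. The inverse problem, stated for a general finite group in [KO, §1], asks which $\Lambda$-modules occur as $E_K$.

### Previous results

The strongest realization theorem I know is due to Kataoka and Ozaki [KO, Theorem 1.1], and extends Ozaki's result for cyclic $p$-groups. Suppose that $p$ is odd, $G$ is a $p$-group, and $M$ is a lattice with $\mathbb Q_p\otimes(M\oplus\mathbb Z_p)$ free over $\mathbb Q_p[G]$. Then $E_K\cong M\oplus\Lambda^N$ for some unramified $G$-extension and some $N$. For other groups, their results [KO, §4.2] concern $S$-units, with $S$ chosen to suit the lattice.

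Lee and Lim [LL] treat products of a cyclic $p$-group and a group of order prime to $p$. They give criteria and examples for the particular lattice $\Lambda/(\sum_{g\in G}g)$. In the opposite direction, [BLM] and [KL] restrict $E_K$ under hypotheses on class groups and ramification.

The proof in [KO] rests on Ozaki's theorem that every finite $p$-group is the group of a $p$-class field tower [O, HMR]. That construction ascends by $p$-extensions from a field of class number prime to $p$, so it does not reach a general group $G$.

### New results

**Theorem A.** *Let $p$ be odd, $G$ any finite group, and $M$ a lattice. The following are equivalent.*

*(a) There are a $G$-extension $K/k$ and $N\ge0$ with $E_K/\mu_K\cong M\oplus\Lambda^N$.*

*(b) There are $N\geq 0$ and subgroups $D_1,\dots,D_m$ of order at most $2$ with*
$$\mathbb Q_p\otimes(M\oplus\Lambda^N\oplus\mathbb Z_p)\cong\bigoplus_i\mathbb Q_p[G/D_i].$$

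*In (a) one can take $\mu_K=0$. If $\mathbb Q_p\otimes(M\oplus\mathbb Z_p)$ is free, one can also take $K$ totally real and $K/k$ unramified.*

To allow roots of unity we use envelopes, as in [GW, RW]. An *envelope* of a finite $\Lambda$-module $\mu$ is a finitely generated cohomologically trivial module $\omega$ with torsion submodule $\mu$ and with $\mathbb Q_p\otimes\omega\cong\mathbb Q_p[G]^w$ for some $w$. Envelopes always exist, and for $\mu=0$ we may take $\omega=0$.

**Theorem B.** *Let $p$ be any prime, $K_0/k_0$ any $G$-extension, and $\omega$ an envelope of $\mu_{K_0}$. Let $M$ be a lattice with $\mathbb Q_p\otimes(M\oplus\mathbb Z_p)$ free. Then $K_0/k_0$ has unramified base changes $K/k$ with*
$$E_K\cong M\oplus\omega\oplus\Lambda^N$$
*and $N$ arbitrarily large. If $K_0$ is totally real, $K$ can be taken totally real. If $K_0/k_0$ is unramified, $[k:k_0]$ can also be taken to be a power of $p$.*

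No hypothesis is made on the class group of $K_0$. Its $p$-class field tower may be infinite.

**Corollary C.** *Let $G$ be any finite group. In each statement $K/k$ is an unramified $G$-extension with $K$ totally real.*

1. *Every $\mathbb Z[G]$-lattice is a direct summand of $\mathcal O_K^\times/\{\pm1\}$ for some $K/k$.*
2. *For every odd $p$ there is $K/k$ with $E_K\cong\Lambda/(\sum_g g)\oplus\Lambda^{[k:\mathbb Q]-1}$.*
3. *For every $p$ there is a finite $\Lambda$-module $A_0$ such that, for every finite $\Lambda$-module $B$, some $K/k$ has $p$-class group $A_0\oplus B$.*

Theorems A and B treat one prime at a time. For $p=2$ the lattice $E_K/\mu_K$ in Theorem B has the fixed extra summand $\omega/\mu_K$, and I do not decide whether Theorem A holds for $p=2$.

### Method

Riveros and Weiss [RW] use the Tate sequence to build a model of the $S$-units, for large $S$. The model is an extension of an envelope $\omega$ by a second syzygy of the right-hand term of that sequence. We run this construction backwards for ordinary units: we choose a split model and then make the arithmetic match it.

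As in [KO], this requires prescribing the right-hand term $Y_K$, which now involves the class group. We do so by base changes of degree $p$, reading their effect from the Tate sequence itself. The use of free summands of the unit group to choose ramified primes comes from [O, HMR]. Controlling class groups through genus theory goes back to Yahagi [Y].

The main new step is Proposition 4.2. Starting from an arbitrary class group, it makes the number of generators negligible compared with the degree. It uses free summands of the middle term of the Tate sequence, which are available even when the unit group has none.

## 2. Algebraic preliminaries

Write $\mathfrak r$ for the Jacobson radical of $\Lambda$ and $\Delta$ for its augmentation ideal. For a finitely generated module $X$, let $g(X)$ be its minimal number of $\Lambda$-generators, and let $d(X)=\dim_{\mathbb F_p}X/pX$. We abbreviate "cohomologically trivial" to c.t.

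We use the following standard facts (see [CR] and [S, Ch. IX]).

- Finitely generated $\Lambda$-modules satisfy the Krull–Schmidt theorem and have projective covers.
- Finitely generated projective modules are determined by their characters. A c.t. lattice is projective.
- If $L$ is a lattice, then $\mathrm{Ext}^1_\Lambda(L,X)=H^1(G,\mathrm{Hom}_{\mathbb Z_p}(L,X))$. If $X$ is c.t., so is $\mathrm{Hom}_{\mathbb Z_p}(L,X)$.
- Every lattice embeds in a free module with lattice quotient.
- Free $\mathbb F_p[G]$-modules are injective over $\mathbb F_p[G]$.

To construct an envelope, write $\mu=\Lambda^a/R$ and embed $R$ in $\Lambda^b$ with lattice quotient. The pushout of $\Lambda^a$ and $\Lambda^b$ along $R$ is a lattice containing $\Lambda^b$ with quotient $\mu$. Embed it in $\Lambda^c$ with lattice quotient, and put $\omega=\Lambda^c/\Lambda^b$.

**Lemma 2.1.** *If the image of $f:\Lambda^m\to X$ is generated by $s\le m$ elements, then $\ker f$ contains a free direct summand of $\Lambda^m$ of rank $m-s$. Consequently, for finitely generated modules $X'\subset X$,*
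$$g(X')\le g(X)+|G|\,g(X/X').$$

*Proof.* Write $\Lambda^m=Q\oplus Q'$, where $Q$ is a projective cover of the image and $Q'\subset\ker f$. Since $Q$ is a summand of $\Lambda^s$, Krull–Schmidt shows that $\Lambda^{m-s}$ is a summand of $Q'$.

For the inequality take $m=g(X)$ and $s=g(X/X')$. The kernel of $\Lambda^m\twoheadrightarrow X\to X/X'$ maps onto $X'$. It is the direct sum of $\Lambda^{m-s}$ and a lattice of $\mathbb Z_p$-rank at most $s|G|$. ∎

**Lemma 2.2.** *Let $X$ be finitely generated with torsion submodule $\mu$, and let $\omega$ be an envelope of $\mu$. Suppose that*

- *$\alpha:M\to X$ is a map from a lattice inducing isomorphisms on the Tate cohomology of all subgroups of $G$;*
- *$\beta:\omega\to X$ is the identity on $\mu$;*
- *$\gamma:\Lambda^m\to X$ is surjective.*

*Then $(\alpha,\beta,\gamma):M\oplus\omega\oplus\Lambda^m\to X$ is split surjective with projective kernel.*

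*Proof.* The kernel $Q$ is c.t. and torsion-free, hence projective. Dividing by torsion gives an exact sequence
$$0\to Q\to M\oplus\omega/\mu\oplus\Lambda^m\to X/\mu\to0.$$
It splits because $X/\mu$ is a lattice. This gives a retraction of $M\oplus\omega\oplus\Lambda^m$ onto $Q$. ∎

## 3. The Tate sequence and ray class fields

Call a $G$-extension *admissible* if $p$ divides none of its ramification indices, including those at infinity. This property is preserved by base change, and it implies that $\mathbb Z_p[S_K]$ is projective.

In this section $K/k$ is admissible. Let $A_K$ be the $p$-class group of $K$, and let $r=r(K/k)$ be the number of infinite places of $k$ that split completely in $K$. Fix an envelope $\omega$ of $\mu_K$, of rank $w$.

### 3.1. The sequence

We need an explicit form of the Ritter–Weiss Tate sequence [RiW]. Let $J$, $\mathcal C_K$ and $U$ be the idèle group, the idèle class group and the unit idèle group of $K$, each tensored over $\mathbb Z$ with $\mathbb Z_p$ and written additively. Unit idèles have arbitrary components at infinity. Then
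$$0\to E_K\to U\to\mathcal C_K\to A_K\to0\tag{1}$$
is exact. The module $U$ is c.t., because $K$ is unramified over the fixed field of every $p$-subgroup of $G$.

The fundamental class in $H^2(G,\mathcal C_K)=\mathrm{Ext}^1_\Lambda(\Delta,\mathcal C_K)$ defines an extension
$$0\to\mathcal C_K\to\mathfrak B\to\Delta\to0.$$
By Tate's theorem $\mathfrak B$ is c.t. [NSW, Ch. III, §1]. Let $\iota:J\to\mathfrak B$ be the natural map, and put $Y_K=\mathfrak B/\iota(U)$. Thus
$$0\to A_K\to Y_K\to\Delta\to0$$
is exact, and $A_K$ is the torsion submodule of $Y_K$.

Put $n=g(A_K)+|G|$ and $P=\Lambda^n$. Choose $f:P\to\mathfrak B$ inducing a surjection onto $Y_K$, and set
$$Z=\{(x,u)\in P\oplus U: f(x)=\iota(u)\},\qquad\partial(x,u)=x.$$
As the kernel of a surjection $P\oplus U\to\mathfrak B$, the module $Z$ is c.t. We obtain an exact sequence of finitely generated modules
$$0\to E_K\to Z\xrightarrow{\ \partial\ }P\to Y_K\to0.\tag{2}$$

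Call $K/k$ *neutral* if the inclusion $\mu_K\to E_K$ extends to a map $\omega\to E_K$. This is our analogue of the vanishing of the extension class in [RW]. It is automatic if $\mu_K=0$, and it persists under base changes that do not enlarge $\mu_K$.

**Lemma 3.1.** *(a) $Z$ has a free direct summand of rank at least $r+n-w-1$.*

*(b) If $K/k$ is neutral, every $\Lambda$-homomorphism from $Z$ that vanishes on $E_K$ factors through a free module.*

*Proof.* Since $\mathrm{Ext}^1_\Lambda(\omega/\mu_K,Z)=0$, the inclusion of $\mu_K$ extends to $\beta:\omega\to Z$. Lemma 2.2, with $M=0$, gives a split surjection $\omega\oplus\Lambda^m\to Z$ with projective kernel $Q$.

By (2) and Herbrand's theorem, $Z$ has the character of $\mathbb Z_p[S_K]\oplus\Lambda^{n-1}$. Comparing characters of projective modules gives $Q\oplus\mathbb Z_p[S_K]\oplus\Lambda^{n-1}\cong\Lambda^{w+m}$. Adding $Z$ and cancelling $\Lambda^m$, we get
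$$Z\oplus\Lambda^w\cong\omega\oplus\mathbb Z_p[S_K]\oplus\Lambda^{n-1}.$$
As $\Lambda^r$ is a summand of $\mathbb Z_p[S_K]$, (a) follows.

In the neutral case choose $\beta$ with image in $E_K$. A map vanishing on $E_K$ then pulls back to a map on $\omega\oplus\Lambda^m$ vanishing on $\omega$. Composing with a section proves (b). ∎

Let $\mathcal S=\ker(Z/pZ\to P/pP)$. It contains the image of $E_K$.

**Lemma 3.2.** *The projection $Z\to U$ induces an embedding of $\mathcal S$ in $K^\times/K^{\times p}\subset J/pJ$.*

*Proof.* The map $K^\times/K^{\times p}\to J/pJ$ is injective by the local–global principle for $p$-th powers. Represent an element of $\mathcal S$ by $z=(px,u)$. Since $\Delta$ is torsion-free, $f(x)=\iota(j)$ for some $j\in J$. Then $u-pj$ is principal, so the image of $z$ lies in $K^\times/K^{\times p}$.

If this image is trivial, we can change $j$ by a principal element so that $u=pj$. As $J/U$ is torsion-free, $j\in U$. Hence $z=p(x,j)\in pZ$. ∎

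### 3.2. Ray class modules

Let $F$ be a finite free $\mathbb F_p[G]$-module and $\varphi:Z\to F$ a $\Lambda$-homomorphism. Put
$$Y_\varphi=(P\oplus F)/\{(\partial z,-\varphi z):z\in Z\}.$$
There is an exact sequence
$$0\to F/\varphi(E_K)\to Y_\varphi\to Y_K\to0.\tag{3}$$

Write $\varphi\sim\varphi'$ if the two maps agree on $\mathcal S$. In that case $\varphi-\varphi'=h\partial$ for some $h:P\to F$, because $F$ is injective. The map $(x,y)\mapsto(x,y+hx)$ then gives an isomorphism $Y_\varphi\cong Y_{\varphi'}$ over $Y_K$.

Fix a primitive $p$-th root of unity $\zeta$. An *auxiliary prime* is a finite prime $v\nmid p$ of $k$ that splits completely in $K(\zeta)$, together with a chosen prime $\tilde v$ of $K(\zeta)$ above it. We also write $\tilde v$ for its restriction to $K$. The power residue symbol at $\tilde v$ gives an identification
$$F_v:=\bigoplus_{\mathfrak P\mid v}\mathcal O_{K_\mathfrak P}^\times\otimes\mathbb F_p=\mathbb F_p[G].$$
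Let $\varphi_v$ be the composite $Z\to U\to F_v$. For a finite set $T$ of auxiliary primes, define
$$F_T=\bigoplus_{v\in T}F_v,\qquad\varphi_T=(\varphi_v)_{v\in T},\qquad Y_T=Y_{\varphi_T},\qquad E_T=E_K\cap\ker\varphi_T.$$

By the definition of $Z$, we have $Y_T=\mathfrak B/\iota(\ker(U\to F_T))$. Class field theory therefore gives
$$0\to\mathrm{Gal}(L_T/K)\to Y_T\to\Delta\to0.\tag{4}$$
Here $L_T$ is the maximal abelian $p$-extension of $K$ that is unramified outside $T$ and has inertia groups of order at most $p$. The inertia groups above $v$ are the images of the local summands of $F_v$.

The class of (4) is the image of the fundamental class under the Artin map. By the Shafarevich–Weil theorem [AT, Ch. XV], it is the class of the group extension $\mathrm{Gal}(L_T/k)$ of $G$. The case $T=\emptyset$ describes $Y_K$ in terms of the $p$-Hilbert class field.

For disjoint $T$ and $T'$, the presentation gives
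$$\ker(Y_{T\cup T'}\to Y_T)=F_{T'}/\varphi_{T'}(E_T).\tag{5}$$
Every submodule of $P\oplus F_T$ is generated by $|G|(n+|T|)$ elements, and $E_T=\ker(Z\to P\oplus F_T)$. Lemmas 2.1 and 3.1 thus show that
$$E_T\text{ contains a free direct summand of }Z\text{ of rank at least }r-w-|G|(n+|T|).\tag{6}$$

**Lemma 3.3.** *In both statements $T=\{v_1,\dots,v_t\}$ can be chosen to avoid any given finite set of primes.*

*(a) For every $\varphi:Z\to\mathbb F_p[G]^t$ there is $T$ with $\varphi_T\sim\varphi$.*

*(b) Let $L/K$ be a finite abelian $p$-extension, Galois over $k$, and let $b_1,\dots,b_t\in\mathrm{Gal}(L/K)$. Let $Z_0$ be a free direct summand of $Z$ of rank at least $t+d(\mathrm{Gal}(L/K))$. Then there is $T$ such that $\tilde v_i$ has Frobenius $b_i$ in $L/K$, and $\varphi_T\sim\varphi$ for a map $\varphi$ with $\varphi(Z_0)=F_T$.*

*Proof.* Taking the coefficient of $1\in G$, and then using Lemma 3.2 and Kummer theory, we have bijections
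$$\mathrm{Hom}_G(\mathcal S,\mathbb F_p[G])=\mathrm{Hom}(\mathcal S,\mathbb F_p)=\mathrm{Gal}\big(K(\zeta,\mathcal S^{1/p})/K(\zeta)\big).$$
Under them $\varphi_v|_{\mathcal S}$ corresponds to the Frobenius of $\tilde v$. So (a) follows from Chebotarev's theorem.

For (b), identify $\mathrm{Gal}(L/K)$ with $\mathrm{Gal}(L(\zeta)/K(\zeta))$, and write
$$L(\zeta)\cap K(\zeta,\mathcal S^{1/p})=K(\zeta,\mathcal S_0^{1/p}).$$
Here $\mathcal S_0\subset\mathcal S$ is a submodule of dimension at most $d(\mathrm{Gal}(L/K))$. The $b_i$ determine a map $\varphi_0:\mathcal S_0\to\mathbb F_p[G]^t$. By Chebotarev's theorem, any extension of $\varphi_0$ to $\mathcal S$ is realized by primes with Frobenius elements $b_i$. It remains to extend $\varphi_0$ to a map on $Z/pZ$ that is surjective on $Z_0/pZ_0$.

We choose $t$ of the coordinate copies of $\mathbb F_p[G]$ in $Z_0/pZ_0$ whose sum meets $\mathcal S_0$ trivially. If fewer than $t$ have been chosen, more than $\dim\mathcal S_0$ remain. These are independent modulo the chosen ones, so in that quotient one of them meets the image of $\mathcal S_0$ trivially, and we choose it next.

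Map the sum of the $t$ chosen copies isomorphically onto $\mathbb F_p[G]^t$, use $\varphi_0$ on $\mathcal S_0$, and extend to $Z/pZ$ by injectivity. ∎

## 4. Prescribing $Y_K$ by base change

Let $K/k$ be admissible. Throughout this section assume that we are given a character $\theta:G\to\{\pm1\}$ such that
$$\theta\text{ is nontrivial on every nontrivial decomposition group at infinity.}\tag{7}$$
If no infinite place ramifies, as is always the case for $p=2$, we may take $\theta=1$. Let $C$ be $\mathbb F_p$ with $G$ acting through $\theta$, and let $\tilde\theta:\mathbb F_p[G]\to C$ be the $\Lambda$-map sending $1$ to $1$.

A *step* is a base change $K'/k'$ of $K/k$ with the following properties.

- $K'/k$ is Galois with group $C\rtimes G$, where $C=\mathrm{Gal}(K'/K)$ and $G=\mathrm{Gal}(K'/k')$.
- $K'/K$ is unramified at infinity and ramified at some prime not dividing $p$.

The second property gives $\mu_{K'}=\mu_K$, so we keep the same $\omega$ and $w$. It also shows that $K'$ is totally real if $K$ is.

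An infinite place of $k$ that splits in $K$ has $p$ places of $k'$ above it, all split in $K'$. At a real place that ramifies in $K$, condition (7) shows that complex conjugation acts on the $p$ conjugates of $k'$ by a map $x\mapsto b-x$ of $\mathbb F_p$. Such a place therefore has above it exactly one real place of $k'$, with the same decomposition group up to conjugacy, and $(p-1)/2$ complex places. Hence (7) persists, and
$$S_{K'}\cong S_K\sqcup(\text{free }G\text{-orbits}),\qquad r(K'/k')\ge\max(p\,r(K/k),1).\tag{8}$$

**Lemma 4.1.** *Let $T$ be a finite set of auxiliary primes and $\eta:Z\to\ker\tilde\theta$ a homomorphism. There are an auxiliary prime $v_0\notin T$ and a step $K'/k'$ such that, with $T^+=T\cup\{v_0\}$:*

*(a) $K'/K$ is ramified exactly at the primes above $T^+$;*

*(b) $K'\subset L_{T^+}$, and the Artin map identifies $\mathrm{Gal}(L_{T^+}/K')$ with the coinvariants $(A_{K'})_C$;*

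*(c) if $\eta(E_T)=\ker\tilde\theta$, then $L_{T^+}=L_TK'$ and $L_T\cap K'=K$.*

*Proof.* Choose $v_0$ with $\varphi_{v_0}\sim\eta-\sum_{v\in T}\varphi_v$. Then $\sum_{v\in T^+}\varphi_v=\eta+h\partial$ for some $h:P\to\mathbb F_p[G]$. So
$$\chi(x,(y_v))=\tilde\theta\Big(hx+\sum_v y_v\Big)$$
defines a homomorphism $\chi:Y_{T^+}\to C$.

Its restriction to $\mathrm{Gal}(L_{T^+}/K)$ is nonzero on every inertia group above $T^+$. It cuts out an extension $K'/K$ of degree $p$, Galois over $k$, satisfying (a). Since $\chi$ is defined on all of $Y_{T^+}$, the pushout of (4) to $C$ splits. Thus $\mathrm{Gal}(K'/k)=C\rtimes G$, and we let $k'$ be the fixed field of $G$.

The inertia groups of $L_{T^+}/K$ inject into $C$, so $L_{T^+}/K'$ is unramified. Conversely, an unramified $p$-extension of $K'$ that is abelian over $K$ lies in $L_{T^+}$. Hence $L_{T^+}$ is the largest subfield of the $p$-Hilbert class field of $K'$ that is abelian over $K$. As $C$ is cyclic, (b) follows.

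On $E_T$ we have $\varphi_{v_0}=\eta$. In case (c), formula (5) therefore shows that $\chi$ maps $\ker(Y_{T^+}\to Y_T)$ isomorphically onto $C$. So $\mathrm{Gal}(L_{T^+}/K)=\mathrm{Gal}(L_T/K)\times C$. ∎

### 4.1. Making the class group small relative to the degree

**Proposition 4.2.** *There is an infinite tower of steps $K_i/k_i$ starting from $K/k$ such that*
$$g(A_{K_i})/r(K_i/k_i)\longrightarrow0.$$

*Proof.* Steps exist by Lemma 4.1 with $T=\emptyset$ and $\eta=0$. By (8) we may therefore assume $r\ge2(w+|G|+2)$. Put
$$g=g(A_K),\qquad t=\min\left(g,\left\lfloor\frac{r-w-1}{|G|+1}\right\rfloor\right),\qquad\delta=\frac1{2(|G|+1)},\qquad c=|G|^2+|G|+1.$$
Then $t\ge\min(g,\delta r)$. We will construct a step with
$$g(A_{K'})\le t+p(g-t+c).\tag{9}$$

*Choice of primes.* Write $\Lambda/\mathfrak r=\bigoplus V^{n_V}$ and $A_K/\mathfrak rA_K=\bigoplus V^{m_V}$, where $V$ runs over the simple modules. Then $m_V\le gn_V$. Choose a quotient
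$$\bar A=\bigoplus V^{\min(m_V,\,tn_V)}$$
of $A_K$. It has $\Lambda$-generators $b_1,\dots,b_t$, and $d(\bar A)\le t|G|$. For any lifts $a_i\in A_K$ of the $b_i$, the largest semisimple quotient of $A_K/\sum\Lambda a_i$ contains $V$ at most $(g-t)n_V$ times. Hence
$$g\Big(A_K\Big/\sum\Lambda a_i\Big)\le g-t.\tag{10}$$

Every submodule of the semisimple module $P/\mathfrak rP$ is generated by $n$ elements. By Lemmas 2.1 and 3.1, $Z$ has a free direct summand $Z_0$ with $\partial Z_0\subset\mathfrak rP$, of rank at least $r-w-1\ge t+t|G|$.

Apply Lemma 3.3(b) to $Z_0$, the class field of $\bar A$, and the $b_i$. We obtain $T=\{v_1,\dots,v_t\}$ and $\varphi\sim\varphi_T$. The image of $F_T=\varphi(Z_0)$ in $Y_\varphi$ equals the image of $\partial Z_0$. Therefore
$$\ker(Y_T\to Y_K)\subset\mathfrak rY_T.\tag{11}$$

*Counting generators.* Apply Lemma 4.1 to $T$ with $\eta=0$, and put $B=\mathrm{Gal}(L_{T^+}/K')\subset Y_{T^+}$. Let $\sigma_i\in B$ be the Frobenius of the prime of $K'$ above $\tilde v_i$, and let $B_0=\sum\Lambda\sigma_i$. That prime has residue degree one over $K$, so the image of $\sigma_i$ in $A_K$ lifts $b_i$.

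By (10), the quotient of $Y_K$ by the image of $B_0$ is generated by $g-t+|G|$ elements. By (11) and Nakayama's lemma, the same holds for $Y_T$. The kernel of $Y_{T^+}\to Y_T$ is cyclic, so
$$g(Y_{T^+}/B_0)\le g-t+|G|+1.$$
The module $Y_{T^+}/B$ is an extension of $\Delta$ by $C$, so it is generated by $|G|$ elements. Lemma 2.1 now gives $g(B/B_0)\le g-t+c$.

Let $R\subset A_{K'}$ be generated by the classes of the primes above $T$. These primes are fixed by $C$, so $R$ is generated over $\Lambda$ by $t$ elements. By Lemma 4.1(b), $(A_{K'}/R)_C=B/B_0$. Since $C$ is a normal $p$-subgroup, Nakayama's lemma shows that $A_{K'}/R$ is generated by $g-t+c$ elements over $\mathbb Z_p[C\rtimes G]$. It is thus generated by $p(g-t+c)$ elements over $\Lambda$, which proves (9).

*Iteration.* Repeat the construction, and write $r_i=r(K_i/k_i)$ and $x_i=g(A_{K_i})/r_i$. From (8) and (9),
$$x_{i+1}\le x_i-\tfrac12\min(x_i,\delta)+c/r_i.$$
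The series $\sum1/r_i$ converges and $x_i\ge0$. Hence $\sum\min(x_i,\delta)$ converges, and $x_i\to0$. ∎

### 4.2. Making a prescribed change

**Proposition 4.3.** *Let $0\to W\to Y'\to Y_K\to0$ be exact, with $W$ finite and $pW=0$. Let $A'$ be the torsion submodule of $Y'$, and put $d=d(A')$. Assume that*
$$r\ge w+5|G|^2(d+1),\tag{12}$$
*and that either $W=0$ or $K/k$ is neutral. Then there is a step $K'/k'$ with $Y_{K'}\cong Y'$. If $W=0$, it can be chosen so that extension of ideals maps $A_K$ onto $pA_{K'}$.*

*Proof.* Since $A'$ maps onto $A_K$, we have $n\le d+|G|$. By (12), the bound in (6) is at least $d|G|$ when $|T|=0$, at least $2d$ when $|T|=d$, and at least $|G|$ when $|T|=2d$.

*Realizing $Y'$ as a ray class module.* Lift $P\to Y_K$ to $Y'$, and compose with $\partial$. This gives a map $\psi:Z\to W$ that vanishes on $E_K$, and
$$Y'=(P\oplus W)/\{(\partial z,-\psi z)\}.$$
Choose a surjection $\rho:\mathbb F_p[G]^d\to W$. Then $\psi=\rho\varphi$ for some $\varphi:Z\to\mathbb F_p[G]^d$. This is clear if $W=0$, and follows from Lemma 3.1(b) otherwise.

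By (6), $Z$ has a free direct summand of rank $d|G|$ contained in $E_K$. Redefine $\varphi$ on that summand to be a surjection onto $\ker\rho$, leaving it unchanged on a complement. We still have $\psi=\rho\varphi$, and now $\varphi(E_K)=\ker\rho$. By (3), $\rho$ induces $Y_\varphi\cong Y'$.

Lemma 3.3(a) gives a set $T_1$ of $d$ primes with $Y_{T_1}\cong Y'$. Put $L=L_{T_1}$, so that $\mathrm{Gal}(L/K)\cong A'$.

*Adding primes that generate $A'$.* Choose $b_1,\dots,b_d$ generating the group $\mathrm{Gal}(L/K)$. Apply Lemma 3.3(b) with a free summand of rank $2d$ contained in $E_{T_1}$. We obtain a set $T_2$, disjoint from $T_1$, with Frobenius elements $b_i$ and with $\varphi_{T_2}(E_{T_1})=F_{T_2}$. Put $T=T_1\cup T_2$. By (5), $L_T=L$.

*The base change.* By (6), $E_T$ contains a free summand of $Z$ of rank $|G|$. So there is $\eta:Z\to\ker\tilde\theta$ with $\eta(E_T)=\ker\tilde\theta$. Lemma 4.1 gives a step with
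$$(A_{K'})_C=\mathrm{Gal}(LK'/K')\cong\mathrm{Gal}(L/K).$$

The primes of $K'$ above $T_2$ generate this quotient, since their Frobenius elements include the $b_i$. By Nakayama's lemma they generate $A_{K'}$ over $\mathbb Z_p[C]$. They are totally ramified over $K$, hence fixed by $C$. So $C$ acts trivially on $A_{K'}$, and $LK'$ is the $p$-Hilbert class field of $K'$.

Restriction $\mathrm{Gal}(LK'/k')\to\mathrm{Gal}(L/k)$ is an isomorphism of group extensions of $G$. By the description of the class of (4), we get $Y_{K'}\cong Y_{T_1}\cong Y'$.

Finally, suppose $W=0$. Then the norm $A_{K'}\to A_K$ is bijective. The norm followed by extension of ideals is $\sum_{\tau\in C}\tau$, which acts on $A_{K'}$ as $p$. This proves the last assertion. ∎

### 4.3. Splitting off the envelope

**Lemma 4.4.** *If (12) holds with $d=d(A_K)$, there is a finite tower of steps ending in a neutral extension $K'/k'$ with $Y_{K'}\cong Y_K$.*

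*Proof.* Apply Proposition 4.3 repeatedly with $W=0$, obtaining a tower $K_i/k_i$ with $K_0=K$. Choose $m$ such that $p^m$ kills $A_K$ and is divisible by the $p$-part of $|G|$. Then the maps $A_{K_i}\to A_{K_{i+m}}$ are zero.

Put $\mathcal H^j(X)=\hat H^j(G,\mathrm{Hom}_{\mathbb Z_p}(\omega/\mu_K,X))$. The obstruction to neutrality of $K_i/k_i$ is the image $o_i\in\mathcal H^1(E_{K_i})$ of the class of $\omega$ in $\mathcal H^1(\mu_K)$. These obstructions are compatible along the tower. Since $U$ is c.t., (1) gives compatible exact sequences
$$\mathcal H^{-1}(A_{K_i})\to\mathcal H^1(E_{K_i})\to\mathcal H^0(\mathcal C_{K_i}).$$

Since $\mathfrak B$ is c.t., cup product with the fundamental class identifies $\mathcal H^0(\mathcal C_{K_i})$ with $\mathcal H^{-2}(\mathbb Z_p)$, a group killed by $p^m$. The inclusion $\mathcal C_{K_0}\to\mathcal C_{K_m}$ sends the fundamental class to $[k_m:k_0]=p^m$ times the fundamental class. It therefore induces zero on $\mathcal H^0$.

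It follows that $o_m$ comes from $\mathcal H^{-1}(A_{K_m})$. Hence $o_{2m}=0$. ∎

**Theorem 4.5.** *Let $K/k$ be admissible and satisfy (7). There is a finite tower of steps ending in an extension $K_*/k_*$ with the following property. For every surjection $Y'\to Y_{K_*}$ with finite kernel, there are further finite towers of steps ending in neutral extensions $K'/k'$ with $Y_{K'}\cong Y'$ and $r(K'/k')$ arbitrarily large.*

*Proof.* We have $d(A_K)\le|G|\,g(A_K)$. So Proposition 4.2 leads to an extension for which (12) holds with $d$ the rank of its own $p$-class group. Lemma 4.4 then gives a neutral extension $K_*/k_*$ with the same property. All later extensions in the tower are neutral.

Filter the kernel $W$ of $Y'\to Y_{K_*}$ by the submodules $p^jW$, and realize the modules $Y'/p^jW$ successively by Proposition 4.3. Before each application, and at the end, we may insert steps with zero kernel. These preserve the module and make $r$ as large as required. ∎

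## 5. Prescribing the units

**Theorem 5.1.** *Let $K/k$ be admissible and satisfy (7), and let $\omega$ be an envelope of $\mu_K$. Let $M$ be a lattice such that the characters of $M\oplus\mathbb Z_p$ and $\mathbb Z_p[S_K]$ differ by an integer multiple of the regular character. Then there are finite towers of steps ending in extensions $K'/k'$ with*
$$E_{K'}\cong M\oplus\omega\oplus\Lambda^N$$
*and $N$ arbitrarily large.*

*Proof.* Take $K_*$ from Theorem 4.5. Choose exact sequences
$$0\to M\to\Lambda^a\to\Lambda^b\to M_2\to0,\qquad0\to R\to\Lambda^e\to Y_{K_*}\to0,$$
with $M_2$ a lattice. Modulo the regular character, $M_2$ has the character of $M$, and $R$ has the trivial character. After enlarging $e$, the lattice $M_2\oplus R$ therefore has the character of a projective module $Q=\mathbb Z_p[S_K]\oplus\Lambda^j$ with $j\ge0$.

Embed $Q$ in $M_2\oplus R$ with finite index, and put
$$Y'=(M_2\oplus\Lambda^e)/Q.$$
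Then $Y'$ maps onto $Y_{K_*}$ with finite kernel $(M_2\oplus R)/Q$. Lifting the embedding of $Q$ to $\Lambda^b\oplus\Lambda^e$ gives an exact sequence
$$0\to M\to\Lambda^a\oplus Q\to\Lambda^{b+e}\to Y'\to0.\tag{13}$$

Theorem 4.5 gives a neutral extension $K'/k'$ with $Y_{K'}\cong Y'$. This isomorphism lifts to a morphism from (13) to the sequence (2) of $K'$. Both sequences have c.t. middle terms, so the resulting map $M\to E_{K'}$ induces isomorphisms on all Tate cohomology. By neutrality and Lemma 2.2,
$$M\oplus\omega\oplus\Lambda^m\cong E_{K'}\oplus Q'$$
with $Q'$ projective.

By (8) and Herbrand's theorem, the character of $Q'$ is a multiple of the regular character. Thus $Q'\cong\Lambda^{m'}$. Comparing ranks shows that $N=m-m'$ is as large as we wish when $r(K'/k')$ is large. Cancelling $\Lambda^{m'}$ finishes the proof. ∎

**Remark.** The envelope cannot be avoided in this base change statement. Suppose that $K/k$ is neutral and that $K'/k'$ is any base change with $\mu_{K'}=\mu_K$. Lemma 2.2 shows that, up to projective summands, $E_{K'}$ is the direct sum of $\omega$ and a second syzygy of $Y_{K'}$.

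## 6. Proofs of the main results

We use a standard approximation fact. Let $K_0/k_0$ be a $G$-extension, and prescribe étale algebras of a common degree $\ell$ over finitely many completions of $k_0$. Then some extension $k/k_0$ of degree $\ell$ has these completions and is linearly disjoint from $K_0(\mu_{p^\infty})$.

To see this, use weak approximation and Krasner's lemma on a defining polynomial. Also require it to be Eisenstein at one further prime, prime to $p$ and unramified in $K_0$. The resulting base change has $\mu_{K_0k}=\mu_{K_0}$.

### Proof of Theorem B

Prescribe the algebra $K_0\otimes_{k_0}k_{0,v}$ at every place $v$ that is real or ramified in $K_0$. The resulting base change is unramified, and is totally real if $K_0$ is. Omit this operation if $K_0/k_0$ is already unramified. Now apply Theorem 5.1 with $\theta=1$. ∎

### Prescribing the infinite places

**Lemma 6.1.** *Let $p$ be odd, and let $c_1,\dots,c_s\in G$ have order $2$, with repetitions allowed. There is an admissible $G$-extension $K/k$ with $\mu_K=0$ such that $k$ has exactly $s$ real places, with decomposition groups conjugate to $\langle c_1\rangle,\dots,\langle c_s\rangle$.*

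*Proof.* Embed $G$ in a symmetric group $\mathfrak S_\ell$. Choose monic separable polynomials $f_0,\dots,f_{s+1}\in\mathbb Q[x]$ of degree $\ell$ as follows.

- $f_0$ splits over $\mathbb Q$.
- For $1\le i\le s$, $f_i$ has splitting field $\mathbb Q(\sqrt{-1})$, and complex conjugation permutes its roots with the cycle type of $c_i$.
- $f_{s+1}$ has Galois group $\mathfrak S_\ell$.

Interpolate to get a monic $f(t,x)\in\mathbb Q[t][x]$ with $f(i,x)=f_i(x)$. Its splitting field $\mathcal L$ has group $\mathfrak S_\ell$ over $\mathbb Q(t)$. It has a place of degree one above $t=0$, so its constant field is $\mathbb Q$. Let $X$ be the smooth projective curve with function field $\mathcal L^G$.

For $1\le i\le s$, choose a place of $\mathcal L$ above $t=i$ with decomposition group $\langle c_i\rangle$. It is unramified and lies over a rational point $x_i$ of $X$. At $x_i$, and hence at all nearby real points, complex conjugation in the $G$-cover is given by the conjugacy class of $c_i$.

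Let $y$ be a closed point of $X$ above $t^2+1=0$. By Riemann–Roch, for large $m$ there is a function $u$ on $X$ with pole divisor exactly $x_1+\dots+x_s+my$. Its only real poles are the simple poles $x_i$. Since $X(\mathbb R)$ is compact, for large real $a$ the equation $u=a$ has exactly $s$ real solutions, one near each $x_i$.

By Hilbert's irreducibility theorem, there are arbitrarily large integers $a$ such that the place $u=a$ of $\mathbb Q(u)$ is inert in $\mathcal L(\zeta)$. The residue fields of $\mathcal L$ and $\mathcal L^G$ then form a $G$-extension $K_0/k_0$ with the required real places. Moreover $[K_0(\zeta):K_0]=p-1$, so $\mu_{K_0}=0$.

It remains to achieve admissibility. We use the approximation fact, with degree the odd part of $|G|$. At each real place prescribe one copy of $\mathbb R$ and otherwise copies of $\mathbb C$. At each ramified finite place prescribe copies of the local field fixed by a Sylow $2$-subgroup of the decomposition group. This base change preserves the real places and their decomposition groups, and afterwards every inertia group is a $2$-group. ∎

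### Proof of Theorem A

Herbrand's theorem gives (a) ⇒ (b). Assume (b), and absorb $\Lambda^N$ into $M$. Then
$$\mathbb Q_p\otimes(M\oplus\mathbb Z_p)\cong\mathbb Q_p[G]^a\oplus\bigoplus_{i=1}^s\mathbb Q_p[G/\langle c_i\rangle]$$
with each $c_i$ of order $2$.

Put $\tilde G=G\times\{\pm1\}$ and $\tilde c_i=(c_i,-1)$, and let $\theta$ be the second projection. The idempotents $e_\pm$ of the second factor give $\mathbb Z_p[\tilde G]=\Lambda\times\Lambda$. Set
$$\Pi=\mathbb Z_p[\tilde G]^a\oplus\bigoplus_i\mathbb Z_p[\tilde G/\langle\tilde c_i\rangle],\qquad\tilde M=M\oplus e_-\Pi,$$
where $\{\pm1\}$ acts trivially on $M$. Then $\tilde M\oplus\mathbb Z_p$ has the character of $\Pi$.

Apply Lemma 6.1 to $\tilde G$ and the $\tilde c_i$. The resulting extension satisfies (7). Theorem 5.1, with $\omega=0$, gives a $\tilde G$-extension $\tilde K/k$ with
$$E_{\tilde K}\cong\tilde M\oplus\mathbb Z_p[\tilde G]^N.$$
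The fixed field $K$ of $\{\pm1\}$ has $E_K=e_+E_{\tilde K}\cong M\oplus\Lambda^N$. This proves (a), with $\mu_K=0$.

For the last assertion, apply Theorem B to a totally real $G$-extension, with $\omega=0$. Such an extension is obtained from a totally real $\mathfrak S_\ell$-extension of $\mathbb Q$ by taking the fixed field of $G$. ∎

### Proof of Corollary C

Part 2 is Theorem A for $M=\Lambda/(\sum_gg)$. Part 3 is Theorem 4.5 for a totally real unramified extension, with $\theta=1$, $A_0=A_{K_*}$ and $Y'=Y_{K_*}\oplus B$.

For part 1, let $M$ be a $\mathbb Z[G]$-lattice. Choose a lattice $M'$ such that $\mathbb Q\otimes(M\oplus M'\oplus\mathbb Z)$ is free. Start with a totally real unramified $G$-extension, and apply Theorem B to $\mathbb Z_p\otimes(M\oplus M')$ for each prime $p$ dividing $2|G|$ in turn.

The application at $p$ has $p$-power degree. It makes $\mathbb Z_p\otimes M$ a direct summand of $\mathbb Z_p\otimes(\mathcal O_K^\times/\{\pm1\})$. Later applications preserve this property: their degrees are prime to $p$, and inclusion followed by norm is multiplication by the degree.

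Take the final degree so large that every simple $\mathbb Q[G]$-module occurs more often in $\mathbb Q\otimes\mathcal O_K^\times$ than in $\mathbb Q\otimes M$. Then $M$ is also a local summand at the primes not dividing $|G|$, where lattices are determined by their characters.

The Roiter–Jacobinski theorem [CR, (31.32)] states that $M$ is a direct summand of a $\mathbb Z[G]$-lattice $L$ if it is one locally at every prime and each simple constituent of $\mathbb Q\otimes M$ has strictly larger multiplicity in $\mathbb Q\otimes L$. Applying it to $L=\mathcal O_K^\times/\{\pm1\}$ proves part 1. ∎
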